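\documentclass{llncs}
\usepackage{amsmath,amssymb,boxedminipage}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\newcommand{\NP}{{\sf NP}}

\begin{document}
\title{Stable Fixtures with Payments via Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a multiple partners matching game $(G,b,w)$, the vertices of a graph $G$ choose a $b$-matching and split the weight of each chosen edge between its two ends. Bir\'o, Kern, Paulusma and Wojuteczky characterized the games that have a stable solution and showed how to find one in polynomial time. We give a simpler proof of their theorem.
\begin{itemize}
\item We show that one shortest path computation turns any $b$-matching into either a stable solution or a heavier half-$b$-matching. This lemma replaces both strong LP duality and half-integrality, on which the earlier proofs rely, and it also supplies the payoffs.
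\item We deduce the correspondence with unit capacity games, which was the starting point of the original proof.
\item We add short proofs of their two complexity results on core membership. For $b\leq 2$ one maximum weight $b$-matching computation suffices.
\end{itemize}
\end{abstract}

\section{Introduction}\label{s-intro}

A number of musicians are planning a season of duo recitals. Each of them has time for a limited number of partners. Every possible duo would earn a known fee, which its members may divide as they like. Can the duos and the shares be fixed so that no two musicians would both gain by starting a new duo, dropping their worst paid engagements if necessary? The answer depends only on whether the total earnings would rise if half-time duos were allowed. The aim of this paper is to give an elementary proof of this known fact.

\subsection{The Model}

We follow the terminology of~\cite{BKPW}, which has two settings.

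\medskip\noindent
{\bf Matching Problem.}
A {\it multiple partners matching game} $(G,b,w)$ consists of a simple graph $G=(N,E)$ with $n$ vertices, called {\it players}, and $m$ edges, together with capacities $b:N\to\Z_+$ and weights $w:E\to\R_+$. Players of capacity~$0$ can neither be matched nor block, so we assume that $b\geq 1$. In running times we also assume that $G$ has no isolated vertices.

For $x:E\to\R$ we write $d_x(i)=\sum_{j:ij\in E}x(ij)$ and $w(x)=\sum_{e\in E}w(e)x(e)$. A {\it fractional $b$-matching} is a feasible solution of the linear program
\begin{equation}\tag{LP}\label{lp}
\max\{w(x)\;:\; 0\leq x\leq 1,\ d_x(i)\leq b(i)\mbox{ for all } i\in N\}.
\end{equation}
It is a {\it half-$b$-matching} if its values lie in $\{0,\frac12,1\}$. A set $M\subseteq E$ is a {\it $b$-matching} if its characteristic function $\chi^M$ is feasible. We then write $d_M(i)$ and $w(M)$ for its degrees and its weight. Player~$i$ is {\it saturated} if $d_M(i)=b(i)$.

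A {\it solution} $(M,p)$ consists of a $b$-matching $M$ and {\it payoffs} $p(i,j)\geq 0$ that satisfy $p(i,j)+p(j,i)=w(ij)$ for $ij\in M$ and vanish on all other pairs. The {\it utility} $u_p(i)$ is $\min\{p(i,j):ij\in M\}$ if $i$ is saturated, and $0$ otherwise. The solution is {\it stable} if
\[u_p(i)+u_p(j)\geq w(ij)\quad\mbox{for all } ij\in E\setminus M.\]
Whenever we state a condition for an edge $ij$, it is meant for both orders of $i$ and~$j$.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{Stable Fixtures with Payments} (SFP)\\[2pt]
\begin{tabular}{ r p{0.8\textwidth}}
\textit{~~~~Instance:} & a triple $(G,b,w)$ as above\\
\textit{Task:} & find a stable solution or report that there is none.
\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
The case $b\equiv 1$ is called {\sc Stable Roommates with Payments} (SRP). Every instance of SFP has a {\it reduced} instance $(G',1,w')$ of SRP, defined in~\cite{BKPW} after a construction of Tutte~\cite{Tu54}. Player~$i$ is replaced by {\it copies} $i^1,\ldots,i^{b(i)}$. An edge $ij$ is replaced by a {\it gadget}: a path on four new vertices $\overline{i_j},i_j,j_i,\overline{j_i}$, together with edges from $\overline{i_j}$ to all copies of~$i$ and from $\overline{j_i}$ to all copies of~$j$. All edges of this gadget have weight $w(ij)$.

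\medskip\noindent
{\bf Cooperative Game.}
The {\it value} $v(S)$ of a coalition $S\subseteq N$ is the maximum weight of a $b$-matching of $G[S]$. An {\it allocation} is a vector $z\in\R^N$ with $z(N)=v(N)$, where $z(S)=\sum_{i\in S}z(i)$. It belongs to the {\it core} if $z(S)\geq v(S)$ for all~$S$. The {\it total payoff vector} of a solution $(M,p)$ is given by $p^t(i)=\sum_j p(i,j)$.

\subsection{Known Results}\label{s-known}

Sotomayor~\cite{So92} proved that a stable solution exists whenever $G$ is bipartite. Bir\'o, Kern and Paulusma~\cite{BKP12} settled the case $b\equiv 1$ in terms of half-matchings. The theorem that we reprove is due to Bir\'o, Kern, Paulusma and Wojuteczky.

\begin{theorem}[\cite{BKPW}]\label{t-main}
For every instance $(G,b,w)$ of \emph{SFP} the following are equivalent:
\begin{itemize}
\item[(i)] $(G,b,w)$ has a stable solution;
\item[(ii)] \eqref{lp} has an integral optimal solution;
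\item[(iii)] $b$-matchings and half-$b$-matchings of $G$ have the same maximum weight;
\item[(iv)] the reduced instance $(G',1,w')$ has a stable solution.
\end{itemize}
Moreover, there is an $O(n^2m\log(n^2/m))$-time algorithm for \emph{SFP}.
\end{theorem}

The original proof first links (i) to (iv), and then (iv) to (ii) by LP duality. It reaches (iii) by applying Sotomayor's theorem to a bipartite double of~$G$.

The shortest earlier route that we know of avoids~$G'$. Bateni et al.~\cite{BHIM10} and Bayati et al.~\cite{BBCKM15} obtain (i)$\Leftrightarrow$(ii) directly from strong duality and complementary slackness. To add (iii), one invokes the half-integrality of~\eqref{lp}, which goes back to Balinski~\cite{Ba65} for $b\equiv 1$. To find the payoffs, one solves the dual program.

Two other approaches are related to ours. Kleinberg and Tardos~\cite{KT08} used inequalities with two variables to compute balanced solutions for $b\equiv 1$. Gerstbrein, Sanit\`a and Verberk~\cite{GSV23} characterized the optimality of a $b$-matching in~\eqref{lp} by the absence of augmenting walks that allow a step of some size $\varepsilon>0$. Their proof uses a reduction to unit capacities by Farczadi, Georgiou and K\"onemann~\cite{FGK13} and a structure theorem of Koh and Sanit\`a~\cite{KS20}.

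\subsection{Our Results}\label{s-our}

In Section~\ref{s-fix} we prove Theorem~\ref{t-main}. The work is done by Lemma~\ref{l-key}, which leads from (iii) straight to (i). As (i)$\Rightarrow$(ii) is a single computation and (ii)$\Rightarrow$(iii) is trivial, we need no dual program, no polyhedral theorem and no earlier result on stable solutions; see Table~\ref{t-compare}. The proof of the four equivalences is self-contained. The algorithm calls a standard routine for maximum weight $b$-matching, as does the one in~\cite{BKPW}; note that every stable solution contains such a $b$-matching.

\begin{table}
\centering
\small
\begin{tabular}{|l|p{3.2cm}|p{3.1cm}|p{3.0cm}|}
\hline
 & original proof & LP route & this paper\\
\hline
(ii)$\Rightarrow$(i) & reduction to SRP, strong duality & strong duality & Lemma~\ref{l-key}\\
\hline
(iii)$\Rightarrow$(i) & in addition, Sotomayor's theorem & in addition, half-integrality & the same lemma\\
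\hline
payoffs & a dual optimum & a dual optimum & the same lemma\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{The tools behind the nontrivial parts of Theorem~\ref{t-main}.}\label{t-compare}
\end{table}

Several of our ingredients are borrowed. Conditions (T1)--(T3) below are the complementary slackness conditions of~\cite{BHIM10,BBCKM15} without the edge variables, and Lemmas~\ref{l-threshold} and~\ref{l-bound} are the elementary part of the argument in those papers. The digraph in Lemma~\ref{l-key} is the usual one for systems of inequalities $\pm y(i)\pm y(j)\leq c$; see Min\'e~\cite{Mi06} and Lahiri and Musuvathi~\cite{LM05}. It is akin to a residual network of the bipartite double used in~\cite{BKP12,BKPW,NT75}. What we add is the observation that every cycle of this digraph allows a step of size exactly~$\frac12$, and that this is enough for the theorem.

Section~\ref{s-core}, which is independent of Section~\ref{s-fix}, shortens the proofs of the two results of~\cite{BKPW} on core membership. Section~\ref{s-con} contains a question for further study.

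\section{Preliminaries}\label{s-prelim}

We use two standard facts. The second one is needed only for the algorithms. Cycles in digraphs are directed and have no repeated nodes.

\begin{lemma}\label{l-pot}
A digraph $(V,A)$ with arc lengths $\ell$ has a cycle of negative length or a \emph{potential}, that is, a function $\pi:V\to\R$ with $\pi(t)-\pi(s)\leq\ell(s,t)$ for all $(s,t)\in A$. One of the two can be found in $O(|V||A|)$ time.
\end{lemma}

\begin{proof}
If no cycle is negative, let $\pi(t)$ be the minimum length of a walk that ends in~$t$. The minimum exists, as deleting cycles from a walk does not make it longer. Appending the arc $(s,t)$ to a shortest walk ending in $s$ gives the inequality. The time bound is that of the Bellman--Ford algorithm~\cite{Be58}.\qed
\end{proof}

\begin{lemma}[\cite{Ga18}]\label{l-gabow}
A maximum weight $b$-matching can be found in $O(m(m+n\log n))$ time.
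\end{lemma}

\noindent
Gabow states the bound $O(b(N)(m+n\log n))$ for a maximum weight subgraph of a multigraph with all degrees equal to~$b$. To obtain the form above, lower each $b(i)$ to at most the degree of~$i$, take two copies of~$G$, and join the two copies of each~$i$ by $b(i)$ edges of weight~$0$.

\section{Stable Fixtures with Payments}\label{s-fix}

We call $y\in\R^N$ a {\it threshold vector} for a $b$-matching $M$ if
\begin{itemize}
\item[] (T1)\quad $y(i)+y(j)\leq w(ij)$ for all $ij\in M$;
\item[] (T2)\quad $y(i)+y(j)\geq w(ij)$ for all $ij\in E\setminus M$;
\item[] (T3)\quad $y(i)\geq 0$ for all $i\in N$, with equality if $i$ is unsaturated.
\end{itemize}
Our first lemma restates stability in these terms.

\begin{lemma}\label{l-threshold}
If $(M,p)$ is stable, then $u_p$ is a threshold vector for~$M$. Conversely, if $y$ is a threshold vector for~$M$, then every solution $(M,p)$ with $p(i,j)\geq y(i)$ for all $ij\in M$ is stable. One such solution is given by
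\begin{equation}\label{e-pay}
p(i,j)=\tfrac12\big(w(ij)+y(i)-y(j)\big)\qquad (ij\in M).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is immediate from the definitions. In the second, (T3) gives $u_p\geq y$, so (T2) gives stability. The payoffs~\eqref{e-pay} satisfy $p(i,j)\geq y(i)\geq 0$ by (T1) and (T3).\qed
\end{proof}

In Section~\ref{s-char} we prove that (i), (ii) and (iii) are equivalent, in Section~\ref{s-algo} we give the algorithm, and in Section~\ref{s-srp} we add~(iv).

\subsection{Characterizing Stable Solutions}\label{s-char}

\begin{lemma}\label{l-bound}
If a $b$-matching $M$ has a threshold vector~$y$, then $w(x)\leq w(M)$ for every fractional $b$-matching~$x$.
\end{lemma}

\begin{proof}
The function $x-\chi^M$ is nonpositive on $M$ and nonnegative elsewhere. By (T1) and (T2),
\begin{align*}
w(x)-w(M)&\leq\sum_{ij\in E}\big(y(i)+y(j)\big)\big(x(ij)-\chi^M(ij)\big)\\
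&=\sum_{i\in N}y(i)\big(d_x(i)-d_M(i)\big).
\end{align*}
By (T3), no term of the last sum is positive.\qed
\end{proof}

We now come to the main lemma.

\begin{lemma}\label{l-key}
For every $b$-matching $M$ there is a threshold vector or a half-$b$-matching $x$ with $w(x)>w(M)$. One of the two can be found in $O(nm)$ time.
\end{lemma}

\begin{proof}
Let $D$ be the digraph with two nodes $i^+,i^-$ for each player $i$ and the following arcs:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\mbox{\it removing arcs } (i^-,j^+),\,(j^-,i^+) & \mbox{of length } w(ij) & \mbox{for } ij\in M,\\[2pt]
\mbox{\it adding arcs } (i^+,j^-),\,(j^+,i^-) & \mbox{of length } {-w(ij)} & \mbox{for } ij\in E\setminus M,\\[2pt]
(i^+,i^-) & \mbox{of length } 0 & \mbox{for every } i,\\[2pt]
(i^-,i^+) & \mbox{of length } 0 & \mbox{for unsaturated } i.
\end{array}
\]
We apply Lemma~\ref{l-pot} to $D$, which takes $O(nm)$ time.

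First suppose that we get a potential~$\pi$. Put $y(i)=\frac12(\pi(i^+)-\pi(i^-))$. Adding the inequalities for the two arcs of an edge gives (T1) or (T2), and the remaining arcs give (T3).

Now suppose that we get a cycle $C$ of length $\ell(C)<0$. Start from $\chi^M$. For each adding arc of~$C$, raise the value of its edge by~$\frac12$, and for each removing arc of~$C$, lower the value of its edge by~$\frac12$. As an edge has only two arcs, the result $x$ has values in $\{0,\frac12,1\}$. Its weight is $w(M)-\frac12\ell(C)>w(M)$.

It remains to check the capacity of a player~$i$. Adding arcs can only leave~$i^+$ and can only enter~$i^-$, so each of these two nodes meets at most one adding arc of~$C$. Hence $d_x(i)\leq d_M(i)+1$, which suffices if $i$ is unsaturated. If $i$ is saturated, then all arcs entering $i^+$ and all arcs leaving $i^-$ are removing arcs. So each of the two nodes that lies on $C$ also meets a removing arc of~$C$, and $d_x(i)\leq d_M(i)$.\qed
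\end{proof}

\noindent
{\it Example 1.} Let $G$ be a triangle on $h,i,j$ with $b\equiv 1$ and $w(hi)=w(hj)=1$, and let $M=\{ij\}$. The cycle $h^+i^-j^+h^-h^+$ has length $w(ij)-2$. If $w(ij)<2$, it produces the heavier half-matching $x\equiv\frac12$. If $w(ij)\geq 2$, then $y(h)=0$, $y(i)=y(j)=1$ is a threshold vector.

\begin{theorem}\label{t-char}
For a $b$-matching $M$ the following are equivalent:
\begin{itemize}
\item[(a)] $M$ is part of a stable solution;
\item[(b)] no fractional $b$-matching is heavier than~$M$;
\item[(c)] no half-$b$-matching is heavier than~$M$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemmas~\ref{l-threshold} and~\ref{l-bound} give (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial. Lemmas~\ref{l-key} and~\ref{l-threshold} give (c)$\Rightarrow$(a).\qed
\end{proof}

Statements (i), (ii) and (iii) of Theorem~\ref{t-main} say that some $M$ satisfies (a), (b) and (c), respectively. Hence they are equivalent. We also see that, when they hold, the $b$-matchings of the stable solutions are precisely those of maximum weight.

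\subsection{Solving SFP Efficiently}\label{s-algo}

\begin{theorem}\label{t-algo}
There is an $O(m(m+n\log n))$-time algorithm for \emph{SFP}.
\end{theorem}

\begin{proof}
Compute a maximum weight $b$-matching $M$ by Lemma~\ref{l-gabow} and apply Lemma~\ref{l-key} to it. If this returns a threshold vector, output $M$ with the payoffs~\eqref{e-pay}. Otherwise it returns a half-$b$-matching that is heavier than every $b$-matching, and by Theorem~\ref{t-char} there is no stable solution.\qed
\end{proof}

Since $m+n\log n=O(n^2)$ and $n^2/m\geq 2$, this is within the bound of Theorem~\ref{t-main}. The gain in speed is due to Gabow's routine.

\subsection{Connecting SFP with SRP}\label{s-srp}

A matching $M'$ of $G'$ is {\it reduced} from a $b$-matching $M$ if it has the following form. For $ij\in M$ it contains $i_jj_i$ and matches $\overline{i_j}$ and $\overline{j_i}$ to copies of $i$ and~$j$. For $ij\in E\setminus M$ it contains $\overline{i_j}i_j$ and $\overline{j_i}j_i$. Such a matching exists for every~$M$, because $i$ has $b(i)$ copies.

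As $G'$ has unit capacities, we write its payoffs as a function $q\geq 0$ on the vertices. Then $(M',q)$ is a stable solution if and only if $q$ vanishes on unmatched vertices and $q(s)+q(t)\geq w'(st)$ holds for all edges~$st$, with equality on~$M'$.

\begin{theorem}\label{t-srp}
Let $(M,p)$ be a solution and let $M'$ be reduced from~$M$. Then $(M,p)$ is stable if and only if there is a stable solution $(M',q)$ with $q(i_j)=p(i,j)$ for all $ij\in M$.
\end{theorem}

\begin{proof}
{\bf ($\Rightarrow$)} We use the payoffs of~\cite{BKPW}. With $c(i,j)=\min\{u_p(i),w(ij)\}$, put
\[
q(i^s)=u_p(i),\qquad q(\overline{i_j})=w(ij)-c(i,j),\qquad
q(i_j)=\begin{cases}p(i,j)&\mbox{if } ij\in M,\\ c(i,j)&\mbox{otherwise.}\end{cases}
\]
Unmatched vertices are copies of unsaturated players, so they get~$0$. For $ij\in M$ we have $c(i,j)=u_p(i)\leq p(i,j)$. Hence the ends of $i^s\overline{i_j}$ together get at least $w(ij)$, with equality if $ij\in M$, and the ends of $\overline{i_j}i_j$ get at least $w(ij)$, with equality if $ij\notin M$. The ends of $i_jj_i$ get exactly $w(ij)$ if $ij\in M$. Otherwise they get at least $\min\{u_p(i)+u_p(j),w(ij)\}=w(ij)$.

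\smallskip\noindent
{\bf ($\Leftarrow$)} Put $y(i)=\min_s q(i^s)$. An unsaturated player has an unmatched copy, so (T3) holds. If $ij\in M$, then $\overline{i_j}$ is matched to some~$i^s$, and
\[p(i,j)=q(i_j)\geq w(ij)-q(\overline{i_j})=q(i^s)\geq y(i).\]
In particular (T1) holds. If $ij\in E\setminus M$, then $y(i)\geq w(ij)-q(\overline{i_j})=q(i_j)$, so (T2) follows from $q(i_j)+q(j_i)\geq w(ij)$. Now apply Lemma~\ref{l-threshold}.\qed
\end{proof}

This gives (i)$\Rightarrow$(iv). For the converse, let $M^*$ be the matching of a stable solution for $(G',1,w')$. It has at most three edges in each gadget, and it has three only if both ends of the path are matched to copies. So the edges of $G$ whose gadgets contain three edges of $M^*$ form a $b$-matching~$M$. A matching $M'$ reduced from $M$ has at least as many edges as $M^*$ in every gadget, and thus $w'(M')\geq w'(M^*)$. By Theorem~\ref{t-char}, applied to $(G',1,w')$, there is a stable solution $(M',q)$. Setting $p(i,j)=q(i_j)$ for $ij\in M$ gives a solution $(M,p)$, which is stable by Theorem~\ref{t-srp}. The proof of Theorem~\ref{t-main} is now complete.

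\begin{remark}
Two companion results of~\cite{BKPW} follow in the same manner. Let $(M,p)$ be stable and let $y=u_p$.

First, $p^t$ is in the core. Every edge satisfies $w(ij)\leq\max\{p(i,j),y(i)\}+\max\{p(j,i),y(j)\}$. If we sum this over a $b$-matching of $G[S]$, then the terms of a player $i\in S$ add up to at most $b(i)y(i)+\sum_{j:ij\in M}(p(i,j)-y(i))=p^t(i)$. So $v(S)\leq p^t(S)$, while $p^t(N)=w(M)=v(N)$.

Second, $p$ can be transferred to any maximum weight $b$-matching~$\hat M$. For $x=\chi^{\hat M}$, all estimates in the proof of Lemma~\ref{l-bound} are tight. That is, $y(i)+y(j)=w(ij)$ on the symmetric difference of $M$ and $\hat M$, and $d_{\hat M}(i)=d_M(i)$ whenever $y(i)>0$. Hence $y$ is a threshold vector for~$\hat M$, and $p(i,j)=y(i)$ on $M\setminus\hat M$. Let $\hat p=p$ on $M\cap\hat M$ and $\hat p(i,j)=y(i)$ on $\hat M\setminus M$. Then $(\hat M,\hat p)$ is stable by Lemma~\ref{l-threshold}. Each player keeps her multiset of positive payoffs, and therefore her utility. So $p$ and $\hat p$ are equivalent in the sense of~\cite{BKPW}.
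\end{remark}

\section{Core Properties}\label{s-core}

\subsection{The Case $b\leq 2$}

The next theorem was stated in~\cite{BKPW}, with a proof that treats cycles and paths separately. Sanit\`a and Verberk~\cite{SV24} found a flaw in the part on paths and repaired it. We handle all coalitions at once, by paying a player for staying out. This adapts the loops used in the classical reduction from undirected shortest paths to matching (see~\cite{La76}).

\begin{theorem}[\cite{BKPW,SV24}]
If $b\leq 2$, then in polynomial time one can either confirm that an allocation $z$ is in the core or find a coalition $S$ with $z(S)<v(S)$.
\end{theorem}

\begin{proof}
If some $z(i)$ is negative, take $S=\{i\}$. Otherwise we extend $G$ to a graph~$H$. To each player $i$ we attach a pendant edge if $b(i)=1$, and a triangle on $i$ and two new vertices if $b(i)=2$. The new vertices get capacity~$1$, and all edges of the attachment get weight~$z(i)$.

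Given a $b$-matching of~$H$, call $i$ {\it absent} if it is incident with $b(i)$ chosen edges of its attachment. In that case the attachment contributes $b(i)z(i)$, and no edge of $G$ at $i$ is chosen. Otherwise the attachment contributes at most $(b(i)-1)z(i)$, and this amount can be had without using any capacity of~$i$. So the heaviest $b$-matching of $H$ whose set of absent players is $N\setminus S$ has weight
\[v(S)-z(S)+\sum_{i\in N}b(i)z(i).\]
Hence one application of Lemma~\ref{l-gabow} to $H$ yields a coalition that maximizes $v(S)-z(S)$, and $z$ is in the core unless this maximum is positive.\qed
\end{proof}

\subsection{The Case $b=3$}

Here we keep the graph constructed in~\cite{BKPW}. A smaller perturbation of the allocation removes the case analysis.

\begin{theorem}[\cite{BKPW}]
Core membership is co-\NP-complete for bipartite graphs with $b\equiv 3$ and $w\equiv 1$.
\end{theorem}

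\begin{proof}
A violated coalition can be verified by Lemma~\ref{l-gabow}. For hardness we use that it is \NP-complete to decide whether a bipartite graph $G$ has a nonempty 3-regular subgraph~\cite{Pl84}. Extend each of the $n$ vertices of $G$ to its own copy of $K_{3,3}$ by adding five new vertices. The resulting graph is bipartite. Let $z$ be $\frac32-\frac1{2n}$ on the old vertices and $\frac32+\frac1{10n}$ on the new ones. Each copy receives $9$ and the grand coalition has value $9n$, so $z$ is an allocation.

The vertex set $S$ of a nonempty 3-regular subgraph of $G$ satisfies $z(S)<\frac32|S|=v(S)$. Conversely, let $z(S)<v(S)$. Then the integer $2v(S)$ exceeds $2z(S)\geq 3|S|-1$, so $S$ is the vertex set of a 3-regular subgraph. As new vertices have degree~$3$, any component of this subgraph that contains a new vertex is a whole copy of $K_{3,3}$, and receives $\frac32$ per vertex on average. Since $z(S)<\frac32|S|$, some component lies in~$G$.\qed
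\end{proof}

\section{Future Work}\label{s-con}

Farczadi, Georgiou and K\"onemann~\cite{FGK13} proved that every instance with a stable solution has a balanced one, in which the two members of each pair gain equally over their outside options. Their proof passes through unit capacities. Can such a solution be obtained directly from the digraph of Lemma~\ref{l-key}?

\end{document}
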